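\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Luczak}{\L uczak}
\newcommand{\Swiatkowski}{\'Swi\k{a}tkowski}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of the double threshold for FA]{A short proof of the double threshold for property FA in random $\ell$-gonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clement and Mackay proved that, as relators are added, a random $\ell$-gonal group is first free, then neither free nor FA, and finally has Serre's property FA. We give a short proof of all three statements. Freeness comes from a first moment count, non-freeness from Gersten's weight test, and property FA from one union bound over the ways in which the generators can move a vertex of a tree. That union bound also yields the exact constant in the threshold for property FA.
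\end{abstract}

\maketitle

\section{Introduction}

A basic question about Gromov's random groups~\cite{Gro93} is how many random relators it takes to destroy every splitting. When the relators have a fixed length and the number of generators grows, Clement and Mackay~\cite{CM25} answered it up to a constant factor. They also showed that freeness is lost earlier, by a logarithmic factor. The purpose of this note is to prove their theorem by shorter and more elementary arguments.

\subsection{Main results}
Throughout, $\ell\geq 3$ is fixed and $S$ is a set of $m$ generators. For $U\subset S$ we write $U^\pm$ for the set of $2|U|$ formal letters $s,s^{-1}$ with $s\in U$.

\begin{definition}
A \emph{random $\ell$-gonal group} $G\in\cM(m,\ell,p)$ is given by a presentation $\langle S|R\rangle$ in which every cyclically reduced word of length $\ell$ in $S^\pm$ belongs to $R$ with probability $p=p(m)$, independently of the others. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $m\to\infty$.
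\end{definition}

A group has \emph{property FA} if it fixes a point whenever it acts on a simplicial tree~\cite{Ser03}. We write $F_q$ for the free group of rank $q$.

\begin{theorem}[Clement--Mackay~\cite{CM25}]\label{thm-main}
For each $\ell\geq3$ there are constants $c,C,c',C'>0$ such that $G\in\cM(m,\ell,p)$ a.a.s.\ behaves as follows.
\begin{enumerate}
\item For $p\leq cm^{1-\ell}$, it is free and non-abelian.
\item For $Cm^{1-\ell}\leq p\leq c'\log(m)m^{1-\ell}$, it is a free product $H\ast F_q$ where $H$ is not free and $q\geq\sqrt m/2$. Hence it is neither free nor FA.
\item For $p\geq C'\log(m)m^{1-\ell}$, it has property FA.
\end{enumerate}
\end{theorem}

With a few more lines, the proof locates the second threshold exactly. We have not seen this refinement in the literature. Put
\[
p_*=\frac{\log m}{\ell\,2^\ell\, m^{\ell-1}}.
\]

\begin{theorem}\label{thm-sharp}
Let $0<\epsilon<1$. Then $G\in\cM(m,\ell,p)$ a.a.s.\ has property FA if $p\geq(1+\epsilon)p_*$, and a.a.s.\ does not if $p\leq(1-\epsilon)p_*$.
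\end{theorem}

\subsection{Earlier work and remarks}
The case $\ell=3$ of Theorem~\ref{thm-main} goes back to Antoniuk, \Luczak\ and \Swiatkowski~\cite{ALS15}, who obtained property (T) in part (3). Here is what we take from earlier proofs and what we change.

In part (1) we eliminate generators one at a time, as in \cite{ALS15,CM25}. Those papers justify the elimination using a theorem on components of random hypergraphs~\cite{SPS85} and an analysis of three types of relator. We count the obstructions directly, as one usually does to show that a sparse random hypergraph has an empty core.

In part (2) we again follow \cite{ALS15,CM25} in finding unused generators and in deducing non-freeness from asphericity. There, asphericity comes from the linear isoperimetric inequality for random groups (see~\cite{ARD20}), which rests on a count of van Kampen diagrams and a local-to-global principle for hyperbolicity. We need none of this. Short cycles in the presentation are far apart, so one can write down weights that pass Gersten's test~\cite{Ger87}. This classical test is the only non-textbook result that we quote.

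Part (3) is proved in \cite{CM25}, following ideas of Dahmani, Guirardel and Przytycki~\cite{DGP11}, by excluding maps onto $\Z$ and then analysing normal forms in an amalgam, through several successive partitions of the generators. We keep the idea of minimising the total length of the generators, and our two kinds of forbidden word are modelled on conditions (SL) and (L) of \cite{CM25}. We work in the tree itself, and observe that the case analysis can be dropped. If $k$ generators move the base vertex, the \emph{entire} partition of their letters by initial direction takes only $m^{O(k)}$ values, and this is few enough for a union bound. Orlef~\cite{Orl21} used a union bound of similar shape to exclude left-orderable quotients of triangular groups. For related fixed point theorems on cube complexes in the density model, see Munro~\cite{Mun24}.

\subsection*{Outline of paper}
Sections~\ref{sec-free}, \ref{sec-middle} and~\ref{sec-fa} treat the three parts of Theorem~\ref{thm-main} in order. Section~\ref{sec-sharp}, which is not needed for that theorem, proves Theorem~\ref{thm-sharp} and treats positive relators. We always assume that $m$ is large in terms of the fixed constants.

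\section{Freeness}\label{sec-free}

The number of cyclically reduced words of length $\ell$ lies between $(2m-2)^\ell$ and $(2m)^\ell$. So $|R|$ is binomial with mean $(1-o(1))(2m)^\ell p$, and Chebyshev's inequality shows that a.a.s.
\begin{equation}\label{eq-size}
|R|\leq m/\ell\ \text{ if }p\leq 4^{-\ell}m^{1-\ell},
\qquad
|R|>m\ \text{ if }p\geq m^{1-\ell}.
\end{equation}
An \emph{occurrence} of a generator $s$ in a word is a position holding $s$ or $s^{-1}$. The next estimate is used both here and in Section~\ref{sec-middle}.

\begin{lemma}\label{lem-count}
Let $j\geq1$ be an integer and let $1\leq v\leq m$. The probability that $R$ contains $j$ relators in which at most $v$ different generators occur is at most
\[
\Big(\frac{em}{v}\Big)^v\Big(\frac{e(2v)^\ell p}{j}\Big)^j.
\]
\end{lemma}
\begin{proof}
There are $\binom{m}{\lfloor v\rfloor}\leq(em/v)^v$ sets of $\lfloor v\rfloor$ generators. Each supports at most $(2v)^\ell$ words, from which $j$ can be chosen in at most $(e(2v)^\ell/j)^j$ ways. The chosen words all lie in $R$ with probability at most $p^j$.
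\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
Let $A=e(2e\ell)^{\ell/2}$ and $c=1/(2A)$. As $c<4^{-\ell}$, a.a.s.\ $|R|\leq m/\ell$ by~\eqref{eq-size}.

Call a set of $j\geq1$ relators \emph{stuck} if no generator has exactly one occurrence in the whole set. At most $\ell j/2$ generators occur in such a set. By Lemma~\ref{lem-count} with $v=\ell j/2$, the probability that some set of at most $m/\ell$ relators is stuck is at most
\[
\sum_{1\leq j\leq m/\ell}\big(Am^{\ell/2}j^{\ell/2-1}p\big)^j
\leq\sum_{1\leq j\leq m/\ell}2^{-j}\Big(\frac jm\Big)^{(\ell/2-1)j}
\leq\sum_{j\geq1}2^{-j}\sqrt{\frac jm}\ \to 0.
\]
So a.a.s.\ no subset of $R$ is stuck. Then, as long as relators remain, some generator occurs exactly once among them, and a Tietze move deletes it together with its relator. Hence $G$ is free of rank $m-|R|\geq2$.
\end{proof}

\section{Neither free nor FA}\label{sec-middle}

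The free factor $F_q$ comes from the usual second moment argument.

\begin{lemma}[{cf.\ \cite{ALS15,CM25}}]\label{lem-unused}
Fix $0<a<1$. If $p\leq ap_*$, then a.a.s.\ at least $m^{1-a}/2$ generators occur in no relator.
\end{lemma}
\begin{proof}
Let $Y$ count these generators. A given generator occurs in $N_1\leq\ell2^\ell m^{\ell-1}$ of the possible relators, and two given generators both occur in $N_2=O(m^{\ell-2})$ of them. Since $p^2N_1\to0$ and $pN_2\to0$,
\begin{align*}
\E Y&=m(1-p)^{N_1}\geq(1-o(1))m^{1-a},\\
\E Y^2&\leq\E Y+m^2(1-p)^{2N_1-N_2}=(1+o(1))(\E Y)^2.
\end{align*}
Now apply Chebyshev's inequality.
\end{proof}

To see that $G$ is not free we use the following.

\begin{proposition}\label{prop-aspherical}
If $p\leq\log(m)m^{1-\ell}$, then the presentation complex $X$ of $\langle S|R\rangle$ is a.a.s.\ aspherical.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
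Take $C=1$ and $c'=2^{-\ell-1}/\ell$. By Lemma~\ref{lem-unused} with $a=1/2$, a.a.s.\ $G=H\ast F_q$, where $F_q$ is generated by the $q\geq\sqrt m/2$ unused generators. Thus $G$ surjects onto $\Z$ and is not FA. By Proposition~\ref{prop-aspherical} and~\eqref{eq-size}, a.a.s.
\[
H_2(G;\Z)=H_2(X;\Z)=\ker\big(\Z^R\to\Z^S\big)\neq0.
\]
So $G$ is not free, and therefore neither is $H$.
\end{proof}

We turn to Proposition~\ref{prop-aspherical}, for which we need two multigraphs. The \emph{link} $L$ has vertex set $S^\pm$. For each relator $r=t_1\cdots t_\ell$ and each $i\in\Z/\ell\Z$ it has an edge joining $t_i^{-1}$ to $t_{i+1}$, called a \emph{corner} of $r$. It has no loops, because relators are cyclically reduced.

\begin{theorem}[Weight test, Gersten~\cite{Ger87}]\label{thm-weight}
Suppose that the corners can be given non-negative weights so that the corners of each relator have total weight at most $\ell-2$, and each cycle in $L$ has total weight at least $2$. Then $X$ is aspherical.
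\end{theorem}

Here cycles are embedded, and two parallel edges count as a cycle. The test is an instance of Euler's formula: summing the weights in a reduced spherical diagram with $V$ vertices, $E$ edges and $F$ faces would give $2V\leq(\ell-2)F=2E-2F$.

The \emph{incidence graph} $B$ is bipartite with vertex set $S\sqcup R$, and has one edge from $s$ to $r$ for each occurrence of $s$ in $r$. A corner of $r$ gives a walk of length two in $B$ through $r$, along the edges for $t_i$ and $t_{i+1}$. So a cycle in $L$ gives a closed walk in $B$. This walk never backtracks: the edge for $t_i$ is used by just two corners, and they use it at the different vertices $t_i$ and $t_i^{-1}$ of $L$.

\begin{lemma}\label{lem-sparse}
If $p\leq\log(m)m^{1-\ell}$, then a.a.s.\ no subgraph of $B$ with at most $32$ edges has more edges than vertices.
\end{lemma}
\begin{proof}
Given such a subgraph, discard its isolated vertices, leaving $j\leq32$ relators. Add all the remaining edges at these relators. Each brings at most one new vertex, so the $\ell j$ edges still outnumber the vertices. Hence at most $(\ell-1)j-1$ generators occur in these $j$ relators. By Lemma~\ref{lem-count}, for each $j\leq 32$ this has probability $O(m^{(\ell-1)j-1}p^j)=O(\log^j(m)/m)$.
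\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-aspherical}]
Assume the conclusion of Lemma~\ref{lem-sparse}. Let $Z\subset B$ be the union of all cycles of length at most $10$. Then:
\begin{itemize}
\item[(i)] these cycles are pairwise disjoint;
\item[(ii)] a non-backtracking walk of positive length that has both ends in $Z$ and uses no edge of $Z$ has length at least $13$.
\end{itemize}
Indeed, take two such cycles that meet, or a walk as in (ii) of length at most $12$ together with cycles through its ends. The union has at most $32$ edges, all its degrees are at least $2$, and some degree is at least $3$. So it has more edges than vertices, a contradiction.

Give each corner of a relator outside $Z$ weight $1/3$. Give a corner of a relator in $Z$ weight $1$ if both of its edges in $B$ lie in $Z$, and weight $0$ otherwise. By (i), a relator in $Z$ has exactly two edges in $Z$, so at most one of its corners has weight $1$. Hence each relator has total weight at most $\ell/3\leq\ell-2$.

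Now take a cycle in $L$, and let $\gamma$ be its closed walk in $B$.
\begin{itemize}
\item If $\gamma$ lies in $Z$, then the cycle has at least two corners, all of weight $1$.
\item If $\gamma$ is disjoint from $Z$, then it contains a cycle of $B$ of length more than $10$. So it makes at least six visits to relators outside $Z$.
\item Otherwise $\gamma$ leaves $Z$ along an edge not in $Z$. By (ii) it takes at least $13$ steps to return, so again it makes at least six visits to relators outside $Z$.
\end{itemize}
Each such visit is a corner of weight $1/3$. In all cases the cycle has weight at least $2$, and Theorem~\ref{thm-weight} applies.
\end{proof}

\section{Property FA}\label{sec-fa}

We record which generators move a vertex of a tree, and which letters move it in the same direction.

\begin{definition}\label{def-pattern}
A \emph{pattern of size $k\geq1$} is a set $U\subset S$ of $k$ generators, together with a partition of $U^\pm$ into classes of at most $m$ letters each. It \emph{forbids} the word $t_1\cdots t_\ell$ if $t_1\in U^\pm$ and either
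\begin{itemize}
\item[(a)] none of $t_2,\ldots,t_\ell$ lies in $U^\pm$; or
\item[(b)] all of them do, and $t_i^{-1}$ and $t_{i+1}$ lie in different classes for $1\leq i<\ell$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-tree}
If $G=\langle S|R\rangle$ does not have property FA, then there is a pattern whose forbidden words are all non-trivial in $G$.
\end{lemma}
\begin{proof}
Let $G$ act on a tree with no global fixed point, and subdivide so that no edge is inverted. Choose a vertex $x$ minimising $\sum_{s\in S}d(x,sx)$. The set $U=\{s\in S:sx\neq x\}$ is non-empty. Partition $U^\pm$ into the classes
\[
K_y=\{t\in U^\pm: y\in[x,tx]\},\qquad y\text{ a neighbour of }x.
\]
For each such $y$ and each $s\in S$ we have
\begin{equation}\label{eq-move}
d(y,sy)\leq d(x,sx)+2-2\,|K_y\cap\{s,s^{-1}\}|.
\end{equation}
If the intersection is empty, this is the triangle inequality. If it is a single letter $t$, then $d(y,ty)\leq d(y,tx)+1=d(x,tx)$. If it contains both letters, then $y$ and $sy$ are the neighbours of $x$ and $sx$ along $[x,sx]$. This segment is not a single edge, since $s$ would invert it, so $d(y,sy)=d(x,sx)-2$.

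Summing \eqref{eq-move} over $S$ and using the minimality of $x$ gives $|K_y|\leq m$. So we have a pattern.

Let $w=t_1\cdots t_\ell$ be forbidden. In case (a), $wx=t_1x\neq x$. In case (b), join the successive points $x,\ t_1x,\ t_1t_2x,\ \ldots,\ wx$ by geodesics, all of positive length. The two geodesics meeting at $t_1\cdots t_ix$ are the translates by $t_1\cdots t_i$ of $[x,t_i^{-1}x]$ and $[x,t_{i+1}x]$, which start with different edges. So the path never backtracks, and again $wx\neq x$.
\end{proof}

\begin{lemma}\label{lem-many}
A pattern of size $k$ forbids at least $2k(m/3)^{\ell-1}$ cyclically reduced words.
\end{lemma}
\begin{proof}
There are $2k$ choices for $t_1$. Each later letter can be chosen in at least $2m-2k-1$ ways in case (a), and in at least $2k-m-1$ ways in case (b). The $-1$ keeps the word reduced in case (a). In case (b) the word is automatically reduced, and the $-1$ ensures $t_\ell\neq t_1^{-1}$. Since $2m-2k$ and $2k-m$ add up to $m$, one of the two cases offers at least $m/2-1\geq m/3$ choices at every step.
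\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(3)]
Take $C'=3^\ell$. By Lemma~\ref{lem-many}, a given pattern of size $k$ forbids no word of $R$ with probability at most
\[
\exp\big(-2k(m/3)^{\ell-1}p\big)\leq m^{-6k}.
\]
There are at most $m^k(2k)^{2k}\leq(4m^3)^k$ patterns of size $k$. So by Lemma~\ref{lem-tree}, $G$ fails to have property FA with probability at most $\sum_{k\geq1}(4/m^3)^k\to0$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{The exact threshold and positive relators}\label{sec-sharp}

Both refinements come from counting more carefully in Section~\ref{sec-fa}.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
If $p\leq(1-\epsilon)p_*$, then by Lemma~\ref{lem-unused} a.a.s.\ some generator is unused, so $G$ surjects onto $\Z$ and is not FA.

Let $p\geq(1+\epsilon)p_*$. If a pattern has four or more classes, its two smallest have at most $m$ letters between them, and merging them forbids no new words. So in Lemma~\ref{lem-tree} we may use only patterns with at most three classes. There are at most $\binom mk9^k$ of these of size $k$, and at most $10^m$ in all. It suffices to show that a.a.s.\ each of them forbids a cyclic permutation of some relator.

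Fix $0<\delta<1/2$ with $(1+\epsilon)(1-2\delta)^{\ell-1}\geq1+\epsilon/2$. If $k\leq\delta m$, the cyclic permutations of the words of kind (a) include at least
\[
2k\ell(2m-2k-1)^{\ell-1}\geq k\,\ell2^\ell m^{\ell-1}(1-2\delta)^{\ell-1}
\]
cyclically reduced words. So $R$ misses them all with probability at most $m^{-(1+\epsilon/2)k}$. If $k>\delta m$, then by Lemma~\ref{lem-many} $R$ misses all the forbidden words with probability at most $e^{-\kappa m\log m}$, where $\kappa=\kappa(\ell,\delta)>0$. The total probability of failure is at most
\[
\sum_{k\geq1}\big(9m^{-\epsilon/2}\big)^k+10^me^{-\kappa m\log m}\to0.\qedhere
\]
\end{proof}

\begin{remark}
Part (3) of Theorem~\ref{thm-main} is also proved in \cite{CM25} for the model in which only positive words are sampled. Our union bound gives this too, with $C'=4\cdot12^\ell$, because a pattern of size $k$ forbids at least $12^{-\ell}km^{\ell-1}$ positive words.

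For $k\leq3m/4$, the words of kind (a) suffice. Suppose $k>3m/4$. If no class contains more than $2m/3$ elements of $U$, put $U'=U$. If a class $K$ does, put $U'=\{s\in U:s^{-1}\notin K\}$. Then $|U'|\geq k-m/3$ since $|K|\leq m$, and every other class contains at most $m/3$ elements of $U$. Either way, for each $s\in U'$ at least $k-2m/3\geq m/12$ elements of $U'$ lie outside the class of $s^{-1}$. This gives at least $(m/12)^\ell$ positive words of kind (b).
\end{remark}

\end{document}
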